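# Light Fermi polarons in one dimension: all-coupling energy and momentum-projected Hartree-Fock theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity of mass $m_I$ that repels a one-dimensional ideal Fermi gas of particles of mass $m$ at zero temperature. The Hartree-Fock (HF) ansatz in the Lee-Low-Pines frame is exact for $m_I=m$ and $m_I=\infty$, and has been proposed as an all-coupling theory for arbitrary masses. We show that it fails for light impurities, and we find the exact answer in that limit. With $r=m/m_I\to\infty$, the HF energy of an impenetrable impurity grows as $(\pi/4)\sqrt r\,\epsilon_F$, whereas the true energy is $(3r)^{1/3}\epsilon_F+O(\epsilon_F)$. For arbitrary repulsion we reduce the polaron energy to a quadrature, with a proven relative error that vanishes uniformly in the coupling. The limiting energy has a kink at which the impurity opens an empty bubble. Momentum projection of the HF state recovers these results and remains exact in the two solvable cases.

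## I. Introduction

An impurity moving through a quantum medium distorts it, and the impurity together with its distortion is called a polaron [1]. Atomic mixtures realize Fermi polarons with adjustable coupling and a wide choice of mass ratios [2]. In one dimension (1D) the energy is known at all couplings for equal masses, from McGuire's solution [3], and for a static impurity, from Fumi's theorem [4].

For other masses the leading variational method starts from the Lee-Low-Pines (LLP) transformation [5]. Edwards found that McGuire's ground state is a Slater determinant in the frame of the impurity [6]. Kain and Ling built a self-consistent HF theory on this fact and solved it numerically down to $m_I/m=0.1$ [7]. The method has since been extended to dynamics [8], and it underlies the mass-gap theory of heavy impurities [9]. It has lacked an exact benchmark for light impurities at strong coupling.

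A different picture of a light particle is the bubble model of liquid helium [10]. Its analog for a Fermi gas is a Landau-Pekar functional with Thomas-Fermi hosts. Such functionals have been used as approximations by Myśliwy and Jachymski for long-range forces, where they found self-trapping transitions [11], and by Tononi, Givois, and Petrov for attractive 1D clusters in vacuum [12]. The underlying decoupling of impurity and medium can produce artifacts [13]. It is known to become exact for the strongly coupled Fröhlich polaron [14], but we know of no such proof for the present model. Here we supply one.

In Sec. II we define the model.

In Sec. III we determine the HF energy of a light impurity analytically.

In Sec. IV we introduce a larger variational family and derive our main result, Eqs. (14) and (15), which gives the exact light-impurity energy at every repulsion.

In Sec. V we show that bubble formation becomes a first-order transition. We also bound the energy of an impenetrable impurity at every mass ratio, improving on the strongest-coupling values of Ref. [7] at $m_I/m=0.1$.

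Section VI summarizes the results and their limits.

## II. Fermi polaron Hamiltonian in the Lee-Low-Pines frame

We set $\hbar=2m=k_F=1$, so that $\epsilon_F=1$, the host density is $1/\pi$, and the host pressure is $P=2/3\pi$. Our coupling $g\in(0,\infty]$ is four times the parameter $\bar g$ of Ref. [7]. For an odd number $N$ of fermions on a ring of length $L=\pi N$,

$$H'=-r\partial_X^2-\sum_j\partial_{x_j}^2+g\sum_j\delta(x_j-X).\tag{1}$$

At total momentum $p$ the LLP transformation gives

$$H_p=r(p-\hat p_f)^2+\sum_j\big[\hat k_j^2+g\delta(x_j)\big],\qquad \hat p_f=\sum_j\hat k_j .\tag{2}$$

All energies are measured from the Fermi-sea energy $E_{FS}=N/3-1/3N$. The polaron energy $E$ is the lowest eigenvalue of $H'$ measured in this way. It is nondecreasing and concave in $g$, vanishes at $g=0$, and is at most $g/\pi$.

We let $N\to\infty$ first. Lower bounds refer to the lower limit and upper bounds to the upper limit. The letter $C$ denotes constants independent of $g$ and $r$.

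A Slater determinant is specified by a projector $\rho$ of rank $N$. By Wick's theorem its energy is

$$E[\rho]=K+gn_0+rV+r(p-\mathrm{Tr}\,\hat k\rho)^2.\tag{3}$$

Here $K=\mathrm{Tr}\,\hat k^2\rho-E_{FS}\ge0$, and $n_0=L^{-1}\sum_{qq'}\rho_{qq'}$ is the host density at the impurity. The variance of $\hat p_f$ is

$$V=\mathrm{Tr}\,[\rho\hat k(1-\rho)\hat k]=\tfrac12\sum_{qq'}(q-q')^2|\rho_{qq'}|^2.\tag{4}$$

The HF energy $E_{HF}$ is the minimum of Eq. (3) at $p=0$. The lower bound on it derived below holds at every $p$.

## III. Hartree-Fock ansatz for light impurities

We show that, as $r\to\infty$,

$$E_{HF}=[1+o(1)]\times\begin{cases}g/\pi, & g/\sqrt r\to0,\\ (\pi/4)\sqrt r, & g/\sqrt r\to\infty.\end{cases}\tag{5}$$

### A. Upper bound

The Fermi sea gives $E_{HF}\le g/\pi$. For the second regime we construct a determinant that vanishes at the impurity.

Fix an odd integer $J$, and let $S$ be the $N+J+1$ lattice momenta nearest to zero. Let $f_i(k)$ be the orthonormal polynomials on $S$, with $kf_i=a_{i+1}f_{i+1}+a_if_{i-1}$ and $a_0=0$. As $N\to\infty$ the coefficients approach those of the Legendre polynomials,
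$$a_i=i/\sqrt{4i^2-1}=\tfrac12+O(i^{-2}).$$

With $c_i=\cos(\pi i/4J)$ and $s_i=\sin(\pi i/4J)$, define

$$e_i=c_if_i+s_if_{2J-i},\qquad e_i^\perp=c_if_{2J-i}-s_if_i\qquad(0\le i<J),$$

and $e_J=f_J$. We fill all states in $S$ except $e_0,\dots,e_J$. Since $e_0$ is constant, every occupied orbital vanishes at $x=0$, so $n_0=0$. Each $e_i$ has definite parity, so $\mathrm{Tr}\,\hat k\rho=0$.

For $i\le J-2$ we have $\|\hat ke_i\|^2=\frac12+O((i+1)^{-2})$. Hence

$$K=J+1-\sum_i\|\hat ke_i\|^2=J/2+O(1).$$

The variance is $V=\sum_{i,i'}|\langle e_{i'}^\perp|\hat k|e_i\rangle|^2$, to which only $i'=i\pm1$ contribute. For $i\le J-2$,

$$\langle e_{i+1}^\perp|\hat k|e_i\rangle=c_{i+1}s_ia_{2J-i}-s_{i+1}c_ia_{i+1},$$
$$\langle e_i^\perp|\hat k|e_{i+1}\rangle=c_is_{i+1}a_{2J-i}-s_ic_{i+1}a_{i+1}.$$

These equal $\mp\pi/8J+O(1/[(i+1)J])$. The remaining element is $\langle e_{J-1}^\perp|\hat k|e_J\rangle=O(1/J)$. Thus $V=\pi^2/32J+O(J^{-2}\ln J)$. Choosing $J=\pi\sqrt r/4+O(1)$ gives, for every $g$,

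$$E_{HF}\le(\pi/4)\sqrt r+O(\ln r).\tag{6}$$

### B. Lower bound

The obstruction is that a determinant cannot deplete the gas without acquiring momentum variance. We express this through a phase-space analog of the Hoffmann-Ostenhof inequality [15].

Let $\chi$ be a fixed smooth, real, even profile, rescaled to have support in $[-w,w]$ and normalized by $L^{-1}\sum_q\chi(q)^2=1$. The wave packets
$$\langle q|x,k\rangle=L^{-1/2}\chi(q-k)e^{-iqx}$$
resolve the identity under $L^{-1}\sum_k\int_0^Ldx$. Define $\psi_k(x)=\|\rho|x,k\rangle\|\in[0,1]$. We need three estimates.

First,
$$\partial_x\psi_k^2=2\,\mathrm{Re}\,\langle x,k|i(1-\rho)\hat k\rho|x,k\rangle,$$
so $|\partial_x\psi_k|\le\|\rho\hat k(1-\rho)|x,k\rangle\|$. Summing over packets gives

$$V\ge\frac1L\sum_k\int(\partial_x\psi_k)^2dx.\tag{7}$$

Second, let $\eta_k=[1-(|k|+w)^2]_+$. Then $\eta_k\le(1-q^2)_+$ whenever $\chi(q-k)\ne0$, and so

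$$K\ge\mathrm{Tr}\,[(1-\hat k^2)_+(1-\rho)]\ge\frac1L\sum_k\eta_k\int(1-\psi_k^2)\,dx.\tag{8}$$

Third, write

$$\langle q|\rho|0,k\rangle=\frac{\chi(q-k)}{\sqrt L}\sum_{q'}\rho_{qq'}+\frac1{\sqrt L}\sum_{q'}\rho_{qq'}[\chi(q'-k)-\chi(q-k)].$$

In the squared norm $L^{-1}\sum_{k,q}|\cdot|^2$, the first term gives $n_0$, because $\rho^2=\rho$. For the second term we apply the Schwarz inequality with weight $(q-q')^2$, and use
$$\frac1L\sum_k[\chi(q'-k)-\chi(q-k)]^2\le C\min\{1,(q-q')^2/w^2\}.$$
By Eq. (4) the result is at most $CV/w$. Therefore

$$\Big|\Big[\frac1L\sum_k\psi_k(0)^2\Big]^{1/2}-\sqrt{n_0}\,\Big|\le C\sqrt{V/w}.\tag{9}$$

Now let $G(t)=4\int_t^1\sqrt{1-u^2}\,du$. We use
$$r\psi'^2+\eta(1-\psi^2)\ge2\sqrt{r\eta}\,|\psi'|\sqrt{1-\psi^2}$$
on both arcs that join $x=0$ to the maximum of $\psi_k$. Equations (7) and (8) then yield

$$K+rV\ge\frac{\sqrt r}{L}\sum_k\sqrt{\eta_k}\,\big[G(\psi_k(0))-G(\max\psi_k)\big].\tag{10}$$

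Since $G(t)\le4\sqrt{1-t^2}$, Eq. (8) bounds the subtracted sum by $C\sqrt{rK/L}$. This vanishes as $L\to\infty$.

For the HF minimizer, Eq. (6) implies $V\le Cr^{-1/2}$. We take $w=r^{-1/6}$, which makes the right side of Eq. (9) $O(r^{-1/6})$.

If $g/\sqrt r\to\infty$, then $n_0\le E_{HF}/g\to0$. By Eq. (9), $\psi_k(0)\to0$ in mean square. Insert $G(t)\ge\pi-4t$ and $L^{-1}\sum_k\sqrt{\eta_k}\to1/4$ in Eq. (10). This gives $E_{HF}\ge[\pi/4-o(1)]\sqrt r$.

If $g/\sqrt r\to0$, then $K+rV\le g/\pi=o(\sqrt r)$. Equation (10) forces $\psi_k(0)\to1$ in measure on $|k|<1$. Equation (9) gives $n_0\ge1/\pi-o(1)$, and $E_{HF}\ge gn_0$ completes the proof of Eq. (5).

## IV. All-coupling variational ansatz: momentum-projected Hartree-Fock

### A. The ansatz

We enlarge the trial states for $H_p$ to

$$|\Psi\rangle=\mathcal F(\hat p_f)\,|\Phi\rangle,\tag{11}$$

where $|\Phi\rangle$ is a Slater determinant and $\mathcal F$ is an arbitrary function. This is the Peierls-Yoccoz construction [16], which is also used for lattice polarons [17]. At fixed $\Phi$, optimizing $\mathcal F$ is a linear eigenvalue problem with determinantal overlaps,
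$$\langle\Phi|e^{ia\hat p_f}|\Phi\rangle=\det(1-\rho+\rho e^{ia\hat k}).$$

Let $E_{PHF}$ be the minimum over $\Phi$, $\mathcal F$, and $p$. The choice $\mathcal F=1$ is HF, so

$$E\le E_{PHF}\le E_{HF}.\tag{12}$$

In particular, the ansatz is exact at $r=0$ and, by Ref. [6], at $r=1$.

It also does at least as well as any laboratory-frame product $\varphi(X)\Phi(x_1,\dots,x_N)$. The component of that product with total momentum $p$ is Eq. (11) with $\mathcal F(\hat p_f)=\tilde\varphi(p-\hat p_f)$, where $\tilde\varphi$ is the Fourier transform. At least one component has an energy no higher than the average.

### B. The polaron energy

A slowly varying potential $U\ge0$ raises the grand-potential density of the hosts by

$$F(U)=P\big[1-(1-U)_+^{3/2}\big].$$

This function is nondecreasing and concave, with $F(0)=0$. The Landau-Pekar functional of the type used in Refs. [11,12] is

$$\mathcal E[\varphi]=\int_{\mathbb R}\big[r\varphi'^2+F(g\varphi^2)\big]dx,\qquad\int\varphi^2dx=1.\tag{13}$$

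Let $h(U)=F(U)/PU$, which decreases from $3/2$ to $0$. We will show that the minimum of Eq. (13) is

$$E_{LP}=\min_{0<\nu\le3/2}\Big[Pg\nu+2\sqrt{\frac{Pr}{g}}\,A(\nu)\Big],\qquad A(\nu)=\int_0^\infty[h(U)-\nu]_+^{1/2}dU.\tag{14}$$

We will then show that, **for every $r\ge1$ and every $0<g\le\infty$,**

$$E_{LP}-8r^{1/5}-2\ \le\ E\ \le\ E_{PHF}\ \le\ E_{LP}+8r^{1/5}+2.\tag{15}$$

To derive Eq. (14), take any normalized $\varphi\ge0$ and set $\nu=h(g\max\varphi^2)$. Then $W(\varphi)=F(g\varphi^2)-Pg\nu\varphi^2$ is nonnegative everywhere, and

$$\mathcal E[\varphi]=Pg\nu+\int[r\varphi'^2+W]\,dx\ge Pg\nu+4\sqrt r\int_0^{\max\varphi}\sqrt W\,d\varphi .$$

With $U=g\varphi^2$, the right side is the bracket in Eq. (14). Equality holds for the even, single-peaked solution of $r\varphi'^2=W$, whose norm is

$$\int\varphi^2dx=-2\sqrt{r/Pg^3}\;A'(\nu).$$

The minimizing $\nu$ is interior, because $A$ diverges as $\nu\to0$ and $A'(3/2)=0$. Stationarity in $\nu$ says precisely that this norm is 1. This proves Eq. (14), and we call the minimizer $\varphi_*$.

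The result has the scaling form

$$E_{LP}=r^{1/3}\varepsilon(\gamma),\qquad\gamma=g/r^{1/3}.$$

For small $\gamma$, the expansion $h=\frac32-\frac38U+\cdots$ gives $A\simeq\frac{16}9(\frac32-\nu)^{3/2}$, and hence

$$E_{LP}=\frac g\pi\Big[1-\frac{\gamma^3}{192\pi}+O(\gamma^6)\Big].\tag{16}$$

For large $\gamma$, note that $h\le1/U$, with equality for $U\ge1$. Thus $0\le\pi/(2\sqrt\nu)-A(\nu)\le2$ for all $\nu>0$. Values $\nu>3/2$ never lower the minimum, so

$$(3r)^{1/3}-4\sqrt{Pr/g}\le E_{LP}\le(3r)^{1/3}.\tag{17}$$

Accordingly $E_{LP}=(3r)^{1/3}$ at $g=\infty$.

### C. Lower bound on the exact energy

We take $g<\infty$, since $g=\infty$ follows by monotonicity. Put $b=r^{1/5}$, $M=\lceil3b\rceil$, and $\Lambda=Mb$.

*Localizing the impurity.* Let $\zeta$ be the normalized lowest Dirichlet mode of an interval $I$ of length $\Lambda$. Its translates $\zeta_a(X)$ satisfy

$$\int da\,\langle\zeta_a\Psi|H'|\zeta_a\Psi\rangle=\langle\Psi|H'|\Psi\rangle+\pi^2r/\Lambda^2.\tag{18}$$

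We may therefore confine the impurity to $I$ at the cost $\pi^2r/\Lambda^2$.

For fixed host positions $\mathbf x$, let $e(\mathbf x)$ and $\varphi\ge0$ be the lowest Dirichlet eigenvalue and normalized eigenfunction of $-r\partial_X^2+g\sum_j\delta(X-x_j)$ on $I$. The confined Hamiltonian is bounded below by the host kinetic energy plus $e(\mathbf x)$.

*Dividing the gas into cells.* Split $I$ into $M$ cells of length $b$, and treat the rest of the ring as one more cell. Let cell $c$ have length $b_c$ and contain $N_c(\mathbf x)$ fermions.

Neumann bracketing bounds the host kinetic energy minus $N$ from below by the function $\sum_ct_c$, where
$$t_c=\sum_{j=0}^{N_c-1}\big[(\pi j/b_c)^2-1\big].$$
For any $u_c\ge0$, comparison of the sum with an integral gives

$$t_c+u_cN_c\ge b_c[F(u_c)-P]-1.\tag{19}$$

Equation (19) holds configuration by configuration, so $u_c$ may depend on $\mathbf x$. We set $u_c=0$ in the outer cell.

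If $e(\mathbf x)\ge E_{LP}$, we set all $u_c=0$. Otherwise we take $u_c=\min_cg\varphi^2$ for the cells in $I$. Then

$$e(\mathbf x)+\sum_c\big[b_cF(u_c)-u_cN_c\big]\ge r\int\varphi'^2+b\sum_{c\subset I}F(u_c)\ge\mathcal E[\varphi]-b\int\big|\partial_XF(g\varphi^2)\big|.\tag{20}$$

*Controlling the variation.* Let $\kappa^2=e(\mathbf x)/r$. The function $\varphi$ is piecewise sinusoidal and obeys $\varphi''+\kappa^2\varphi\ge0$. It has finitely many monotone pieces, each ending at a maximum where $\varphi'=0$.

Consider one such piece, of length $D$, and let $F_0$ be the value of $F(g\varphi^2)$ at its maximum. At distance $t\le\pi/2\kappa$ from that maximum, $\varphi\ge\varphi_{\max}\cos\kappa t$. Concavity of $F$ then gives $F(g\varphi^2)\ge F_0\cos^2\kappa t$.

Put $\theta=\min(\kappa D,\pi/2)$. The variation of $F(g\varphi^2)$ on the piece is at most $F_0\sin^2\theta\le F_0\theta$, while its integral is at least $F_0\theta/2\kappa$. Summing over pieces,

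$$\int|\partial_XF(g\varphi^2)|\le2\kappa\int F(g\varphi^2)\le2\kappa\,\mathcal E[\varphi].$$

The left side of Eq. (20) is nonnegative, so it is at least

$$(1-2b\kappa)_+E_{LP}\ge E_{LP}-2b\sqrt{E_{LP}^3/r}\ge E_{LP}-2\sqrt3\,b.$$

The last step uses Eq. (17).

Finally, $E_{FS}-N=-PL-1/3N$. Collecting the terms,

$$E\ge E_{LP}-2\sqrt3\,b-(M+1)-\pi^2r/\Lambda^2.$$

Since $2\sqrt3+3+\pi^2/9<8$, this is the lower bound in Eq. (15).

### D. Upper bound on the variational energy

Let $U_*=g\varphi_*^2$. By concavity of $F$,

$$\mathcal E[\varphi]\le\text{const}+\int\big[r\varphi'^2+gF'(U_*)\varphi^2\big],$$

with equality at $\varphi=\varphi_*$. Applying Eq. (18) to this quadratic form produces a normalized $\varphi$, supported in an interval of length $\Lambda$, with $\mathcal E[\varphi]\le E_{LP}+\pi^2r/\Lambda^2$. Symmetric decreasing rearrangement does not raise $\mathcal E$. We may thus assume that the total variation of $F(g\varphi^2)$ is at most $2P$.

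Use the same cells, now with $u_c=\max_cg\varphi^2$. In each cell fill the Dirichlet levels with $(\pi j/b_c)^2+u_c<1$. The sum of $(\pi j/b_c)^2+u_c-1$ over these levels is at most $b_c[F(u_c)-P]+1$.

The particle number differs from $N$ by an amount bounded independently of $L$. We correct it at the Fermi level of the outer cell, at a grand-potential cost $O(1/L)$. The product of this determinant with $\varphi$ shows that

$$E_{PHF}\le E_{LP}+2Pb+(M+1)+\pi^2r/\Lambda^2.$$

At $g=\infty$, we instead put the impurity and the hosts in complementary Dirichlet boxes. With an impurity box of length $\ell$, the energy is at most $\pi^2r/\ell^2+P\ell+1$, and

$$\min_\ell\big(\pi^2r/\ell^2+P\ell\big)=(3r)^{1/3}.\tag{21}$$

This completes the proof of Eq. (15).

### E. Accuracy at all couplings

Let $g_1=r^{3/10}$. For $g\ge g_1$, Eq. (16) and monotonicity give $E_{LP}\ge g_1/C$. The error in Eq. (15) is then of relative order $r^{-1/10}$.

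For $g\le g_1$, concavity gives
$$E(g)\ge\frac g{g_1}E(g_1)\ge\frac g\pi\big(1-Cr^{-1/10}\big).$$
The same holds for $E_{LP}$, and all three energies are at most $g/\pi$. Hence, **uniformly in $0<g\le\infty$,**

$$E=E_{LP}\,[1+O(r^{-1/10})],\qquad E_{PHF}=E\,[1+O(r^{-1/10})].\tag{22}$$

Comparison with Eq. (5) fixes the range of validity of unprojected HF theory as $r\to\infty$:

- If $g/r^{1/3}\to0$, then $E_{HF}/E\to1$.
- At fixed $\gamma$, the ratio tends to $\gamma/\pi\varepsilon(\gamma)>1$.
- If $g/r^{1/3}\to\infty$, the ratio diverges, because $E_{HF}$ is nondecreasing in $g$. For an impenetrable impurity it grows as $(\pi/4)3^{-1/3}r^{1/6}$.

## V. Discussion

### A. Bubble formation

The Thomas-Fermi density is $\sqrt{(1-g\varphi_*^2)_+}/\pi$. For $\nu>1$ it has only a dip, whereas for $\nu<1$ it has an empty core. We show that the passage between these shapes is discontinuous.

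Let $U(h)$ be the inverse of $h(U)$, and let $T=\sqrt{3/2-\nu}$. Then $A(\nu)=\int_0^TU(\nu+t^2)\,dt$, which is continuously differentiable. For $1<h<3/2$, put $k=\sqrt{1-U}$, so that $h=1+k^2/(1+k)$. Differentiation gives

$$U'=-\frac{2(1+k)^2}{2+k},\qquad U''=-\frac{2(1+k)^3(3+k)}{k(2+k)^3}\le-\frac{3}{4\sqrt{2(h-1)}}.$$

It follows that

$$A''(\nu)=\frac4{3T}+\int_0^TU''(\nu+t^2)\,dt\ \longrightarrow\ -\infty\qquad(\nu\downarrow1).$$

Thus $A$ is strictly concave just above $\nu=1$, and $\nu=1$ never minimizes Eq. (14).

The minimizer does, however, move from $3/2$ to $0$ as $\gamma$ grows from $0$ to $\infty$. The minima over $\nu\ge1$ and over $\nu\le1$ must therefore cross at some $\gamma_c$. At that coupling two minimizers $\nu_-<1<\nu_+$ coexist.

Equation (14) gives $\varepsilon'(\gamma)=\nu/\pi-\varepsilon/2\gamma$. Hence $\varepsilon'$ drops by at least $(\nu_+-\nu_-)/\pi$ at $\gamma_c$.

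The exact host density at the impurity is $\partial E/\partial g$. By concavity and Eq. (22), it converges to $\varepsilon'(\gamma)$ wherever this derivative exists. It therefore develops a step as $r\to\infty$. The HF value stays at $1/\pi$ throughout this range of couplings.

These statements concern the energy and the impurity-host correlation. The exact ground state remains translation invariant, so there is no conflict with Ref. [13].

### B. Impenetrable impurity of arbitrary mass

At $g=\infty$ the error can be reduced to order one. For every $r>0$ we prove

$$(3r)^{1/3}-a\ \le\ E\ \le\ \min_{\beta>0}\Big\{\frac{2\beta}3+\frac{\tilde r}{1.18}\Big[\frac{0.18}{\beta^2}+\frac1{(\beta+1.18)^2}\Big]\Big\}.\tag{23}$$

Here $\tilde r=r+\frac23+\frac1{2\pi^2}$. The constant is $a=(2P^2)^{1/3}|z_1|\approx1.048$, where $z_1\approx-2.3381$ is the first zero of the Airy function. For large $r$, the choice $\beta=(3r)^{1/3}-1$ makes the right side $(3r)^{1/3}-\frac23+O(r^{-1/3})$.

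Order the hosts relative to the impurity, $0<y_1<\dots<y_N<L$. Use as coordinates $y_1$ and the gaps $u_j=y_{j+1}-y_j$. The impurity occupies a gap of length $\ell=L-\sum_{j=1}^{N-1}u_j$.

*Lower bound.* Replacing the wave function by its modulus does not raise the energy, so we may take $p=0$ and $\Psi\ge0$. Define $\Theta(u)^2=\int\Psi^2dy_1$. Let $D_j=\partial_{u_{j-1}}-\partial_{u_j}$, omitting the nonexistent derivative for $j=1$ and $j=N$.

The Schwarz inequality bounds the host kinetic energy from below by $\sum_j\|D_j\Theta\|^2$. The impurity kinetic energy is at least the average of $\pi^2r/\ell^2$. With Eq. (21), the total energy is therefore at least

$$(3r)^{1/3}-PL+G_N,$$

where $G_N$ is the ground-state energy of $-\sum_jD_j^2+P\sum_ju_j$ on $u_j>0$ with Dirichlet conditions. This operator describes an open chain under pressure $P$.

Join two such chains by a new gap $v$, in the real ground state of $-2\partial_v^2+Pv$, whose energy is $a$. The cross terms vanish, so
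$$G_{N+N'}\le G_N+G_{N'}+a.$$

On the other hand, dropping $D_1$ and $D_N$ leaves $N-2$ fermions in a Dirichlet box. Hence

$$G_N\ge\min_D\Big[\frac{\pi^2(N-2)^3}{3D^2}+PD\Big]=N-2.$$

Joining $n$ identical chains gives $nN-2\le n(G_N+a)$ for all $n$, and thus $G_N\ge N-a$. Subtracting $E_{FS}$ proves the lower bound.

*Upper bound.* Let $\Theta$ be the free ground state on a ring of length $L-\pi\beta$, written in gap coordinates. Widen one gap by $\pi\beta$ and place the impurity in it:

$$\Psi=\Theta(u)\sqrt{2/\ell}\,\sin(\pi y_1/\ell).$$

Compressing the gas costs $P\pi\beta=2\beta/3$ as $N\to\infty$. The impurity costs $\pi^2r/\ell^2$. Each of its two neighbors acts as a moving wall and costs

$$\int_0^\ell\Big[\partial_\ell\Big(\sqrt{2/\ell}\,\sin\frac{\pi y}\ell\Big)\Big]^2dy=\frac{\pi^2/3+1/4}{\ell^2}.$$

Cross terms vanish because the impurity factor is real and normalized. Writing $\ell=\pi(\beta+s)$, we obtain
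$$E\le2\beta/3+\tilde r\,\langle(\beta+s)^{-2}\rangle.$$

The variable $s$ is a level spacing of the circular unitary ensemble. Its limiting distribution has mean 1 and variance $0.17999\ldots<0.18$ [18].

The function $(\beta+s)^{-2}$ is convex and has a negative third derivative. On $s\ge0$ it therefore lies below the convex parabola that meets it at $s=0$ and touches it at $s=1.18$. Averaging this parabola gives the upper bound in Eq. (23).

**Table I.** Bounds (23) on $E/\epsilon_F$ at $g=\infty$. The last column is the HF asymptote of Eq. (5), which is not a bound at finite $r$. The middle row corresponds to $^6$Li in $^{173}$Yb.

| $m/m_I$ | lower | upper | $\beta$ used | $(\pi/4)\sqrt r$ |
|---|---|---|---|---|
| 10 | 2.05 | 2.60 | 2.3 | 2.48 |
| 28.75 | 3.37 | 3.84 | 3.6 | 4.21 |
| 100 | 5.64 | 6.08 | 5.8 | 7.85 |

The upper bounds hold for every $g>0$, by monotonicity. At $m/m_I=10$, Ref. [7] reports $2.68$ and $2.70$ for $\bar g=50$ and $100$, both above our bound of $2.60$. Those values include cutoff and finite-size errors, which amount to 2–3% in the solvable rows of that paper's table. The comparison thus improves the published numbers, but it does not determine the error of fully converged HF theory at this mass ratio.

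## VI. Conclusion

We have determined the energy of the repulsive 1D Fermi polaron in the light-impurity limit, uniformly in the coupling. This adds a third exactly known case to those of McGuire and Fumi. The impurity forms a bubble when $g\sim(m/m_I)^{1/3}$, through a transition that becomes first order as $m/m_I\to\infty$.

No single Slater determinant in the LLP frame captures this behavior, and the HF energy eventually exceeds the true one by an unbounded factor. The projected ansatz (11) is never worse than HF. It is exact for static and equal-mass impurities and asymptotically exact for light ones.

We do not claim that the remainder $r^{1/5}$ in Eq. (15) is optimal. Its constant makes that bound numerically useful only at very large mass ratios, where Eq. (23) is much sharper for $g=\infty$. The effective mass, attractive couplings, and numerical optimization of Eq. (11) at intermediate masses are not treated here.

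## References

[1] L. D. Landau and S. I. Pekar, Zh. Eksp. Teor. Fiz. **18**, 419 (1948).

[2] P. Massignan, M. Zaccanti, and G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014).

[3] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).

[4] S. Giraud and R. Combescot, Phys. Rev. A **79**, 043615 (2009).

[5] T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).

[6] D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990).

[7] B. Kain and H. Y. Ling, Phys. Rev. A **96**, 033627 (2017).

[8] P. E. Dolgirev, Y.-F. Qu, M. B. Zvonarev, T. Shi, and E. Demler, arXiv:2008.02416.

[9] X. Chen, E. Dizer, E. Ramos Rodríguez, and R. Schmidt, arXiv:2507.15957.

[10] R. A. Ferrell, Phys. Rev. **108**, 167 (1957); C. G. Kuper, Phys. Rev. **122**, 1007 (1961).

[11] K. Myśliwy and K. Jachymski, arXiv:2310.04351.

[12] A. Tononi, J. Givois, and D. S. Petrov, arXiv:2205.01018.

[13] D. Breu, E. Vidal Marcos, M. Will, and M. Fleischhauer, arXiv:2408.11549.

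[14] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **36**, 505 (1983); E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997). The latter also begins by localizing the impurity, as in Eq. (18).

[15] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[16] R. E. Peierls and J. Yoccoz, Proc. Phys. Soc. A **70**, 381 (1957).

[17] M. K. A. Baumgarten, H. Wu, T. Jiang, and J. Lee, arXiv:2605.05675.

[18] F. Bornemann, arXiv:0904.1581.
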